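\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\claim}[2]{\par\medskip\noindent\textit{Claim #1:} #2\par\smallskip}

\title{Mixing and Projective Connectedness\\ of Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projective fundamental group of Geller and Propp is independent of the
base point when the underlying $\Z^2$-subshift is projectively connected.
Whether mixing implies projective connectedness for shifts of finite type has
been an open question. We show that it does not. We construct a shift of finite
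type which is block gluing with a linear gap, and topologically mixing of all
orders, but has continuum many projective components. In the opposite
direction, we prove that every $\Z^2$-shift of finite type which is block
gluing with gap $o(\log n)$ is projectively connected.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Thurston}, Thurston explained how a domino tiling can be read as a
landscape. A walker who sees only the adjacent tiles can tell whether each step
goes up or down, and can therefore keep track of a height. Geller and Propp
\cite{GP} turned this picture into an invariant of an arbitrary
$\Z^2$-subshift $X$. The walker now sees a window of radius $n$, and the
configuration may be changed at any time outside that window. The resulting
walks are the paths of a space $S_n(X)$. Shrinking the window gives a tower of
groups
\[
\pi_1(S_0(X))\longleftarrow\pi_1(S_1(X))\longleftarrow\pi_1(S_2(X))
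\longleftarrow\cdots,
\]
whose inverse limit is the \emph{projective fundamental group} of $X$.

To dispense with the base point one needs an analogue of path connectedness.
The subshift is \emph{projectively connected} if any two configurations can be
joined by a path in every $S_n(X)$, compatibly with shrinking the window.
Topological mixing provides a path for each $n$ separately, which leads to the
following question.

\begin{quote}
\emph{Is every mixing shift of finite type projectively connected?}
\end{quote}

The problem of deciding which mixing properties imply projective connectedness
for a shift of finite type (SFT) originates in \cite{GP}, and Paviet Salomon
and Vanier \cite{PSV} record it as open. In this paper we answer the question
in the negative, and we give a rate of mixing which does suffice.

\subsection{Related work}

\paragraph*{Fundamental groups of tilings.}
Group-valued height functions were introduced by Conway and Lagarias \cite{CL}
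and by Thurston \cite{Thurston}. Geller and Propp \cite{GP} proved that the
projective fundamental group is a conjugacy invariant and computed it in
several examples. Schmidt \cite{Schmidt} studied the related notion of a
fundamental cocycle, and Pivato \cite{Pivato} defined higher-dimensional
versions in order to study defects in cellular automata. Paviet Salomon and
Vanier \cite{PSV} realized every finitely presented group as the projective
fundamental group of an SFT. The earlier results on projective connectedness
of mixing SFTs that are known to us are sufficient conditions and positive
examples.

\paragraph*{Quantified mixing.}
Block gluing with a constant gap was introduced by Boyle, Pavlov and Schraudner
\cite{BPS}. Gangloff and Sablik \cite{GS} allowed the gap to grow with the size
of the blocks. They showed that a gap $o(\log n)$ forces an SFT to have
periodic points, and they built aperiodic SFTs with a linear gap. We use two
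ideas from their work: distorting a Robinson tiling to make it mixing, and
finding a repeated column in a thin strip by the pigeonhole principle. Our
distortion is a different one. It records a bi-Lipschitz map by its increments
and pulls a configuration back along that map, as Cohen does in \cite{Cohen}.

\paragraph*{Towers of groups.}
For continua, the relation between compatible families of paths and the
Mittag-Leffler condition was established by Krasinkiewicz and Minc \cite{KM}.
The standard continuum for which both fail is the dyadic solenoid. Our
obstruction is modelled on the one which separates its composants.

\subsection{Overview of our results}

Write $B_n=[-n,n]^2\cap\Z^2$, and let $|\cdot|$ be the $\ell^\infty$ norm.
Our main result is the following.

\begin{theorem}[Mixing does not imply projective connectedness]
\label{thm:main}
There exist a non-empty $\Z^2$-SFT $X$ and an integer $C$ with the following
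properties.
\begin{enumerate}
\item[(i)] Let $n\ge1$, let $(v_i)_{i\in I}$ be a finite or infinite family in
$\Z^2$ with $|v_i-v_j|\ge Cn$ for $i\ne j$, and let $x_i\in X$ for $i\in I$.
Then some $x\in X$ agrees with $x_i$ on $v_i+B_n$ for every $i$.
\item[(ii)] $X$ has continuum many projective components.
\end{enumerate}
\end{theorem}

By (i), $X$ is topologically mixing of all orders and is block gluing with gap
$Cn$. It also has completely positive entropy (Remark \ref{rmk:cpe}).

The reason for (ii) is as follows. The SFT carries a $\Z^2$-valued height
function whose increments are visible in a single symbol. The height itself
is a pair of $2$-adic integers, and a sufficiently large window reveals it
modulo $2^j$. Mixing lets the walker adjust the height modulo any one power of
$2$. A compatible family of paths, however, must make the same integer
adjustment for all $j$ at once.

The conclusion changes when the gap is small.

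\begin{theorem}[Sublogarithmic gaps imply projective connectedness]
\label{thm:log}
Let $X$ be a non-empty $\Z^2$-SFT which is block gluing with a gap
$f(n)=o(\log n)$. Then the tower $(\pi_1(S_n(X)))_{n\ge0}$ is Mittag-Leffler at
every base point, and $X$ is projectively connected.
\end{theorem}

Strong irreducibility, the uniform filling property and corner gluing each
imply block gluing with a constant gap \cite{BPS}. Thus all four of these
uniform mixing properties imply projective connectedness of an SFT, whereas
topological mixing does not. We do not decide what happens for gaps between
logarithmic and linear. We do show, in Proposition \ref{prop:sublinear}, that
the obstruction behind Theorem \ref{thm:main} cannot occur with any sublinear
gap.

\subsection{Organization of the paper}

Notation is collected in \S\ref{sec:notation}. In \S\ref{sec:background} we
give the definitions and state the facts about Robinson tilings that we need.
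Theorem \ref{thm:main} is proved in \S\ref{sec:example} and Theorem
\ref{thm:log} in \S\ref{sec:small}. We close with some questions in
\S\ref{sec:discussion}.

\section{Notation}\label{sec:notation}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\textbf{Symbol} & \textbf{Meaning}\\
$[a,b]$ & An interval of integers.\\
$e_1,e_2$ & The standard basis of $\Z^2$; $v$ is \emph{adjacent} to $v\pm e_i$.\\
$|v|$, $B_n$ & The $\ell^\infty$ norm, and the box $\{v\in\Z^2:|v|\le n\}$.\\
$\Z_2$ & The ring of $2$-adic integers.\\
$\sigma^v$ & The shift, $(\sigma^vx)(u)=x(u+v)$.\\
$S_n$, $[x,v]_n$ & The scene complex and its vertices, Definition \ref{def:scene}.\\
$G_{m,n}$ & The image of $\pi_1(S_n)$ in $\pi_1(S_m)$, \S\ref{sec:scene}.\\
$Y$, $\theta$, $L$ & The Robinson SFT and its data, Theorem \ref{thm:robinson}.\\
$\Phi(F,y)$ & The configuration $y$ sampled along $F$, Definition \ref{def:sample}.
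\end{tabular}
\end{center}

\section{Background}\label{sec:background}

\subsection{Subshifts and gluing}

Let $A$ be a finite alphabet. A \emph{subshift} is a closed shift-invariant set
$X\subset A^{\Z^2}$. It is an \emph{SFT of range $\rho$} if it contains every
configuration which agrees, on each box $v+B_\rho$, with some element of $X$.
An SFT of range $\rho$ also has every larger range.

\begin{definition}[Block gluing, \cite{BPS,GS}]
Let $f$ be a function from the positive integers to the positive integers. A
subshift $X$ is \emph{block gluing with gap $f$} if the following holds for all
$n\ge1$ and $x,x'\in X$. Whenever two translates of $B_n$ are at distance at
least $f(n)$, some element of $X$ agrees with $x$ on the first and with $x'$ on
the second.
\end{definition}

A subshift is \emph{topologically mixing} if it is block gluing with some gap.

\begin{remark}\label{rmk:rect}
Let $Q,Q'$ be rectangles with at most $2n+1$ points on each side, and suppose
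that the lowest row of $Q'$ lies at least $f(n)$ above the highest row of $Q$.
Then $x|_Q$ and $x'|_{Q'}$ can be glued in the same way. Indeed, we may enlarge
$Q$ downwards and sideways, and $Q'$ upwards and sideways, to translates of
$B_n$. The same holds with the coordinates exchanged.
\end{remark}

\subsection{Scene complexes and projective connectedness}\label{sec:scene}

We use the combinatorial form of the definitions of \cite{GP} given in
\cite{PSV}, phrased in terms of square complexes.

\begin{definition}[Scene complex]\label{def:scene}
For $n\ge0$, the complex $S_n=S_n(X)$ has the vertices
\[
[x,v]_n:=(v,\,x|_{v+B_n}),\qquad x\in X,\ v\in\Z^2.
\]
Two vertices are joined by an edge if they can be written as $[x,v]_n$ and
$[x,v']_n$ with the same $x$ and with $v,v'$ adjacent. A square is attached to
every cycle of the form
\[
[x,v]_n,\quad [x,v+e_1]_n,\quad [x,v+e_1+e_2]_n,\quad [x,v+e_2]_n.
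\]
\end{definition}

A lattice path and a configuration $x$ determine an edge path in $S_n$, which
is said to be \emph{traced in $x$}. Homotopy of edge paths is generated by
replacing a subpath traced in some $x$ by another one traced in $x$ with the
same endpoints. For $m\le n$, restriction $[x,v]_n\mapsto[x,v]_m$ defines a
cellular map $S_n\to S_m$.

\begin{definition}[Projective connectedness, \cite{GP,PSV}]
A \emph{projective path class} from $x$ to $x'$ is a sequence
$(\gamma_n)_{n\ge0}$, where $\gamma_n$ is a homotopy class of paths in $S_n$
from $[x,0]_n$ to $[x',0]_n$ and $\gamma_{n+1}$ restricts to $\gamma_n$. The
existence of such a class is an equivalence relation on $X$, whose classes are
the \emph{projective components}. If there is only one, $X$ is
\emph{projectively connected}.
\end{definition}

Nothing is lost by taking both positions to be $0$, since other positions are
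reached by paths traced in $x$ and in $x'$. The projective path classes from
$x$ to itself form the projective fundamental group based at $x$.

Given a base point $x$ and $m\le n$, let $G_{m,n}$ be the image of
$\pi_1(S_n,[x,0]_n)$ in $\pi_1(S_m,[x,0]_m)$. The tower is
\emph{Mittag-Leffler at $x$} if, for each $m$, the decreasing sequence
$(G_{m,n})_{n\ge m}$ is eventually constant. The next lemma is standard.

\begin{lemma}\label{lem:ML}
Let $X$ be topologically mixing. Then every $S_n$ is connected. If moreover the
tower is Mittag-Leffler at some $x\in X$, then $X$ is projectively connected.
\end{lemma}

\begin{proof}
Consider vertices $[x_1,v_1]_n$ and $[x_2,v_2]_n$. For $u$ far from $v_1$, some
$z\in X$ agrees with $x_1$ on $v_1+B_n$ and with $x_2$ on $u+B_n$. Trace a path
from $v_1$ to $u$ in $z$, and then one from $u$ to $v_2$ in $x_2$. This proves
that $S_n$ is connected.

Now let $x'\in X$, and let $P_n\neq\emptyset$ be the set of homotopy classes of
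paths from $[x,0]_n$ to $[x',0]_n$. The image of $P_n$ in $P_m$ is a coset of
$G_{m,n}$. These cosets decrease with $n$, so they are eventually equal to a
non-empty set $P'_m$. Restriction maps $P'_{m+1}$ onto $P'_m$, and therefore
compatible classes $\gamma_m\in P'_m$ can be chosen inductively.
\end{proof}

\subsection{Robinson tilings}

The following is the only result about tilings that we use without proof.

\begin{theorem}[\cite{Robinson,GJS,GS}]\label{thm:robinson}
There exist a non-empty $\Z^2$-SFT $Y$, a continuous map
$\theta:Y\to\Z_2^2$ and an integer $L\ge1$ such that:
\begin{enumerate}
\item[(R1)] $\theta(\sigma^vy)=\theta(y)+v$ for all $y\in Y$ and $v\in\Z^2$;
\item[(R2)] for all $y,y'\in Y$, $k\ge1$ and $u\in\Z^2$, there is $u'\in\Z^2$
with $|u'-u|\le Lk$ such that $\sigma^{u'}y$ agrees with $y'$ on $B_k$.
\end{enumerate}
\end{theorem}

Here $Y$ is given by Robinson's tiles together with the alignment marks which
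exclude fault lines, as in \cite{GS}; see also \cite{GJS}. In each configuration
the supertiles of a given order and orientation repeat along a square lattice,
whose period doubles with the order. The position of the origin relative to
these lattices defines $\theta$. Every $k\times k$ pattern of $Y$ lies in a
supertile of order $\log_2k+O(1)$, which gives (R2).

The set $\theta(Y)$ is non-empty, closed and invariant under the dense subgroup
$\Z^2$. Hence $\theta$ is surjective.

\section{A Mixing SFT with Many Projective Components}\label{sec:example}

In this section we sample the configurations of $Y$ along flexible grids. We
check that the result is an SFT, prove the gluing property, and then identify
the obstruction to projective connectedness.

\subsection{Grids and the sampled subshift}

\begin{definition}[Grids]
A \emph{grid} is a map $F:\Z^2\to\Z^2$ such that $v\mapsto F(v)-2v$ is
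$1$-Lipschitz for the $\ell^\infty$ norm.
\end{definition}

It suffices to check the Lipschitz condition on pairs with $|v-w|=1$.

\begin{lemma}\label{lem:grid}
Let $F$ be a grid. Then:
\begin{enumerate}
\item[(a)] $|v-w|\le|F(v)-F(w)|\le3|v-w|$ for all $v,w\in\Z^2$;
\item[(b)] for every $u\in\Z^2$ there is $v\in\Z^2$ with $|F(v)-u|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the triangle inequality. For (b), choose $v$ minimizing
$\delta:=|F(v)-u|$. Let $t\in\Z^2$ be obtained by rounding the coordinates of
$\frac12(u-F(v))$ towards zero. Then $|t|\le\delta/2$ and $|F(v)+2t-u|\le1$, so
\[
\delta\le|F(v+t)-u|\le|F(v)+2t-u|+|t|\le1+\delta/2.
\]
Thus $\delta\le2$.
\end{proof}

Let $r_0\ge1$ be a range of $Y$, and put $r:=r_0+2$.

\begin{definition}[The sampled subshift]\label{def:sample}
For a grid $F$ and $y\in Y$, define a configuration $\Phi(F,y)$ by
\[
\Phi(F,y)(v):=\Big(F(v+e_1)-F(v),\ \ F(v+e_2)-F(v),\ \
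(\sigma^{F(v)}y)|_{B_r}\Big).
\]
We call the first two entries the \emph{increments} and the third the
\emph{sample} at $v$. For the rest of this section,
\[
X:=\{\Phi(F,y): F\text{ is a grid},\ y\in Y\}.
\]
\end{definition}

The alphabet is finite by Lemma \ref{lem:grid}(a). For $c,v\in\Z^2$ we have
\begin{equation}\label{eq:equiv}
\Phi(F+c,y)=\Phi(F,\sigma^cy),\qquad
\sigma^v\Phi(F,y)=\Phi(F(\cdot+v),y).
\end{equation}
In particular $X$ is shift-invariant.

\begin{proposition}\label{prop:sft}
$X$ is a non-empty SFT of range $2r$.
\end{proposition}

\begin{proof}
The map $v\mapsto2v$ is a grid, so $X\ne\emptyset$. Let $x$ be a configuration
which agrees, on each box $v+B_{2r}$, with some $\Phi(F_v,y_v)$. We must show
that $x\in X$; this also shows that $X$ is closed.

The increments of $x$ sum to zero around each unit square. They are therefore
the increments of a map $F:\Z^2\to\Z^2$, and $F-F_v$ is constant on $v+B_{2r}$.
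It follows that $F$ is a grid.

For each $v$, write the sample of $x$ at $v$ on the box $F(v)+B_r$. If the boxes
belonging to $v$ and $w$ meet, then $|v-w|\le|F(v)-F(w)|\le2r$. In that case
both samples are read from $y_v$, with relative displacement
$F_v(w)-F_v(v)=F(w)-F(v)$, so they agree on the overlap. By Lemma
\ref{lem:grid}(b), each box $u+B_{r_0}$ lies in some $F(v)+B_r$. Hence the
samples assemble into a configuration $y$ on all of $\Z^2$ which agrees with an
element of $Y$ on every $u+B_{r_0}$. So $y\in Y$ and $x=\Phi(F,y)$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Put $C:=2L(3+r)+8$ and $k:=3n+r$. We may assume $I\ne\emptyset$. Write
$x_i=\Phi(F_i,y_i)$, where by \eqref{eq:equiv} we may take $F_i(v_i)=0$. By
Lemma \ref{lem:grid}(a), the restriction of $x_i$ to $v_i+B_n$ is determined by
the restrictions of $F_i$ to $v_i+B_{n+1}$ and of $y_i$ to $B_k$.

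Fix any $y\in Y$. By (R2) there are $u_i\in\Z^2$ with $|u_i-2v_i|\le Lk$ such
that $\sigma^{u_i}y$ agrees with $y_i$ on $B_k$. Put $M:=Lk+n+1$. Since
$k\le(3+r)n$ and $n+1\le 2n$, we have
\[
2M+2(n+1)=2Lk+4(n+1)\le Cn.
\]
So the boxes $v_i+B_{n+1}$ are at pairwise distance at least $2M$. On their
union $U$, define
\[
g(v):=F_i(v)+u_i-2v\qquad(v\in v_i+B_{n+1}).
\]
On each box $g$ is $1$-Lipschitz, and $|g(v_i)|\le Lk$. Hence $|g|\le M$, and
$g$ is $1$-Lipschitz on all of $U$.

Extend the two coordinates of $g$ to $\Z^2$ by McShane's formula
\cite{McShane},
\[
g_c(v):=\min_{w\in U}\big(g_c(w)+|v-w|\big),\qquad c=1,2.
\]
Each extension is integer-valued and $1$-Lipschitz. Thus $F(v):=2v+g(v)$ is a
grid, and it equals $F_i+u_i$ on $v_i+B_{n+1}$. By \eqref{eq:equiv}, on
$v_i+B_n$ the configuration $x:=\Phi(F,y)$ agrees with
$\Phi(F_i,\sigma^{u_i}y)$, and hence with $x_i$.
\end{proof}

\begin{remark}\label{rmk:cpe}
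Consider a topological factor of $X$ with more than one point. For some $n$
there are two patterns on $B_n$ whose cylinder sets have disjoint images in the
factor. By (i) these patterns can be placed independently at the points of
$Cn\Z^2$. So the factor has entropy at least $(\log2)/(Cn)^2$. That is, $X$ has
completely positive entropy.
\end{remark}

\subsection{The $2$-adic height}

By \eqref{eq:equiv}, each $x\in X$ can be written as $\Phi(F,y)$ with $F(0)=0$.
This representation is unique: the increments determine $F$, and then the
samples determine $y$ by Lemma \ref{lem:grid}(b). Define
\[
\Theta:X\to\Z_2^2,\qquad\Theta(x):=\theta(y).
\]

\begin{lemma}\label{lem:Theta}
The map $\Theta$ is continuous and surjective. For $x=\Phi(F,y)$ and
$v\in\Z^2$,
\begin{equation}\label{eq:Theta}
\Theta(\sigma^vx)=\Theta(x)+F(v)-F(0).
\end{equation}
\end{lemma}

\begin{proof}
Assume $F(0)=0$. Let $|u|\le n-2$, and choose $v$ with $|F(v)-u|\le2$. Then
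$|v|\le|F(v)|\le n$. Since $x|_{B_n}$ determines $F|_{B_n}$ and the samples in
$B_n$, it determines $y|_{B_{n-2}}$. So $\Theta$ is continuous. It is
surjective because $\theta$ is. Finally, \eqref{eq:equiv} gives
$\sigma^vx=\Phi(F(\cdot+v)-F(v),\sigma^{F(v)}y)$, and \eqref{eq:Theta} follows
from (R1).
\end{proof}

Assign to the edge of $S_n$ from $[x,v]_n$ to $[x,v+e_i]_n$ the $i$-th increment
in the symbol $x(v)$, and assign its negative to the reversed edge. For an edge
path $\gamma$, let $h(\gamma)\in\Z^2$ be the sum of these values. The sum around
each square of $S_n$ is zero, so $h(\gamma)$ depends only on the homotopy class
of $\gamma$. Moreover, $h$ is unchanged by the restriction maps $S_n\to S_m$.

\begin{proposition}\label{prop:congruence}
For every $j\ge1$ there is $n$ such that, for all $x,x'\in X$, every path
$\gamma$ in $S_n$ from $[x,0]_n$ to $[x',0]_n$ satisfies
\[
h(\gamma)\equiv\Theta(x')-\Theta(x)\pmod{2^j}.
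\]
\end{proposition}

\begin{proof}
By uniform continuity, there is $n$ such that $\Theta(z)\bmod2^j$ depends only
on $z|_{B_n}$. Then
\[
[z,v]_n\longmapsto\Theta(\sigma^vz)\bmod2^j
\]
is a well-defined function on the vertices of $S_n$. Every edge is traced in a
single configuration. So, by \eqref{eq:Theta}, this function changes along each
edge by the value of $h$ on that edge. Now sum along $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $(\gamma_n)$ be a projective path class from $x$ to $x'$. Then
$h(\gamma_n)=h(\gamma_0)$ for all $n$. By Proposition \ref{prop:congruence},
$h(\gamma_0)$ is congruent to $\Theta(x')-\Theta(x)$ modulo every $2^j$.
Therefore
\[
\Theta(x')-\Theta(x)=h(\gamma_0)\in\Z^2.
\]
Thus $\Theta$ induces a surjection from the set of projective components onto
$\Z_2^2/\Z^2$. Both this quotient and $X$ have the cardinality of the
continuum.
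\end{proof}

\section{Gluing with Small Gaps}\label{sec:small}

We first show that a sublinear gap excludes the obstruction just used. We then
show that, for an SFT, a sublogarithmic gap excludes every obstruction.

\subsection{Integer heights and sublinear gaps}

\begin{proposition}[No $2$-adic obstruction below a linear gap]
\label{prop:sublinear}
Let $X$ be a subshift which is block gluing with a gap $f(n)=o(n)$. Let
$\Theta:X\to\Z_2$ be continuous, and suppose that
$\Theta\circ\sigma^{e_i}-\Theta$ is integer-valued and locally constant for
$i=1,2$. Then $\Theta(x')-\Theta(x)\in\Z$ for all $x,x'\in X$.
\end{proposition}

\begin{proof}
Put $\varphi(v,x):=\Theta(\sigma^vx)-\Theta(x)\in\Z$. Choose $m$ such that both
$\varphi(e_i,x)$ depend only on $x|_{B_m}$. For $\ell\ge1$ let
\[
D_i(\ell):=\max_{x,x'\in X}|\varphi(\ell e_i,x)-\varphi(\ell e_i,x')|,
\qquad b:=f(\ell+m)+2m.
\]
Given $x,x'\in X$, Remark \ref{rmk:rect} provides $z\in X$ such that $z=x$ and
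$\sigma^{be_2}z=x'$ on $[-m,\ell+m]\times[-m,m]$. Going both ways around the
rectangle $[0,\ell]\times[0,b]$ gives
\[
\varphi(\ell e_1,x)+\varphi(be_2,\sigma^{\ell e_1}z)
=\varphi(be_2,z)+\varphi(\ell e_1,x').
\]
Hence $D_1(\ell)\le D_2(b)$, and by symmetry $D_2(\ell)\le D_1(b)$. Since
$b<\ell$ for large $\ell$, induction on $\ell$ shows that $D_1$ and $D_2$ are
bounded by a constant $D$.

Now fix $x,x'\in X$ and $j\ge1$. Choose $n$ such that $\Theta\bmod2^j$ is
determined by the restriction to $B_n$. For large $\ell$, some $z\in X$ agrees
with $x'$ on $B_n$ and with $x$ on $\ell e_1+B_n$. Then
\[
\Theta(x')-\Theta(x)\equiv\varphi(\ell e_1,x)-\varphi(\ell e_1,z)\pmod{2^j}.
\]
So $\Theta(x')-\Theta(x)$ lies in the $2$-adic closure of the finite set
$[-D,D]$, which is that set itself.
\end{proof}

Applied to the two coordinates of the map in Lemma \ref{lem:Theta}, this shows
that the SFT of \S\ref{sec:example} is not block gluing with any gap $o(n)$.

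\subsection{Labels and sublogarithmic gaps}

In this subsection $X\subset A^{\Z^2}$ is a non-empty SFT which is block gluing
with a gap $f(n)=o(\log n)$. The first lemma is due to Gangloff and Sablik
\cite{GS}. We include its short proof.

\begin{lemma}\label{lem:periodic}
There exist $y\in X$ and $p\ge1$ with $\sigma^{pe_1}y=y$.
\end{lemma}

\begin{proof}
Let $\rho$ be a range of $X$, let $n$ be large, and put $b:=f(n)+2\rho$. By
Remark \ref{rmk:rect}, some $z\in X$ satisfies $z(s,t+b)=z(s,t)$ for $|s|\le n$
and $|t|\le\rho$. Up to translation, the patterns of $z$ on
$[i-\rho,i+\rho]\times[-\rho,b+\rho]$, for $|i|\le n-\rho$, take at most
$|A|^{(2\rho+1)(b+2\rho+1)}=n^{o(1)}$ values. So two of them coincide, say for
$i<i'$. The restriction of $z$ to $[i-\rho,i'+\rho]\times[-\rho,b+\rho]$ then
extends to a configuration $y$ with periods $(i'-i)e_1$ and $be_2$. Every
pattern of $y$ on a translate of $B_\rho$ occurs in $z$, so $y\in X$.
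\end{proof}

The next definition isolates the properties of a lift of $S_N\to S_m$ to a
covering space of $S_m$.

\begin{definition}[Labels]
Let $N\ge m\ge0$. An \emph{$m$-label of radius $N$} is a map
$(x,v)\mapsto\lambda_x(v)$ from $X\times\Z^2$ to some set such that:
\begin{enumerate}
\item[(L1)] if $x,x'$ agree on $v+B_N$, then $\lambda_x(v)=\lambda_{x'}(v)$;
\item[(L2)] if $v,v'$ are adjacent, $x,x'$ agree on $\{v,v'\}+B_m$, and
$\lambda_x(v)=\lambda_{x'}(v)$, then $\lambda_x(v')=\lambda_{x'}(v')$.
\end{enumerate}
\end{definition}

Such a label has the following property.
\begin{itemize}
\item[($*$)] If $x,x'$ agree on a rectangle $Q$ with at least $2N+1$ points on
each side, then $\lambda_x(v)=\lambda_{x'}(v)$ whenever $v+B_m\subset Q$.
\end{itemize}
Indeed, these points $v$ form a rectangle. Condition (L1) applies to one of
them, and (L2) carries the equality to the others.

\begin{lemma}[Radius reduction]\label{lem:radius}
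For each $m$ there is $n_0\ge m$ such that, for all $n\ge n_0$, every $m$-label
of radius $n+1$ is an $m$-label of radius $n$.
\end{lemma}

\begin{proof}
Fix a range $\rho\ge m$ of $X$, and fix $y,p$ as in Lemma \ref{lem:periodic}.
Put
\[
N:=n+1,\qquad a:=\rho+f(3N),\qquad J:=[-N,N].
\]
Since $a=o(\log n)$, we can choose $n_0$ so that all $n\ge n_0$ satisfy
\begin{equation}\label{eq:count}
a\le n\qquad\text{and}\qquad p\,|A|^{(2\rho+1)(2a+1)}<2(n-\rho)+1.
\end{equation}
Let $n\ge n_0$ and let $\lambda$ be an $m$-label of radius $N$. For each $v_0$,
the map $(x,v)\mapsto\lambda_{\sigma^{-v_0}x}(v+v_0)$ is another such label. It
therefore suffices to prove that $\lambda_x(0)=\lambda_{x'}(0)$ whenever
$x,x'\in X$ agree on $B_n$.

\claim{1}{There is $w\in X$ which agrees with $x$ on $J\times[-\rho,\rho]$ and
with $y$ on $J\times\{t:a\le|t|\le a+2N\}$, and which satisfies, for
$|i|\le n-\rho$,
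\begin{equation}\label{eq:labels}
\lambda_w(i,0)=\lambda_x(i,0),\qquad
\lambda_w(i,\pm(a+\rho))=\lambda_y(i,\pm(a+\rho)).
\end{equation}}

We use Remark \ref{rmk:rect} twice. All rectangles involved have between $2N+1$
and $6N+1$ points on each side, and the vertical distances are $a-\rho=f(3N)$.
First choose $z\in X$ with
\[
z=x\ \text{ on }J\times[-2N,\rho],\qquad z=y\ \text{ on }J\times[a,a+2N].
\]
Then choose $w\in X$ with
\[
w=z\ \text{ on }J\times[-\rho,a+2N],\qquad w=y\ \text{ on }J\times[-a-2N,-a].
\]
By ($*$) we have $\lambda_w(i,0)=\lambda_z(i,0)=\lambda_x(i,0)$. The other
equalities in \eqref{eq:labels} follow from ($*$) applied to $w$ and $y$. This
proves Claim 1.

Let $w'$ be obtained in the same way from $x'$, with the same $y$ and $a$.

\claim{2}{There exist $i$ with $|i|\le n-\rho$ and $u\in X$ such that $u=y$ on
$\Z\times\{t:|t|\ge a\}$ and
\[
u=w\ \text{ on }[i-\rho,i+\rho]\times[-a-2\rho,\rho],\qquad
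u=w'\ \text{ on }[i-\rho,i+\rho]\times[-\rho,a+2\rho].
\]}

Define $u_0$ on $[-n,n]\times\Z$ by
\[
u_0(s,t):=\begin{cases}
w(s,t),&-a-2\rho\le t\le\rho,\\
w'(s,t),&-\rho\le t\le a+2\rho,\\
y(s,t),&|t|\ge a.
\end{cases}
\]
The cases agree where they overlap, by Claim 1 and because $x=x'$ on $B_n$.

To each $i$ with $|i|\le n-\rho$, associate its residue modulo $p$ and the
pattern of $u_0$ on $[i-\rho,i+\rho]\times[-a,a]$, up to translation. By
\eqref{eq:count}, these data coincide for some $i<i'$. Then $d:=i'-i$ is a
multiple of $p$, and $u_0(s+d,t)=u_0(s,t)$ for $|s-i|\le\rho$ and all $t\in\Z$.
Hence the restriction of $u_0$ to $[i-\rho,i'+\rho]\times\Z$ extends to a
configuration $u$ with period $de_1$. Since $y$ also has this period, $u$ has
the stated agreements.

On a box $(s,t)+B_\rho$ with $i\le s<i'$, the configuration $u$ agrees with $w$
if $-a-\rho\le t\le0$, with $w'$ if $0\le t\le a+\rho$, and with $y$ otherwise.
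By periodicity, $u$ agrees with an element of $X$ on every translate of
$B_\rho$. So $u\in X$, which proves Claim 2.

\claim{3}{$\lambda_x(0)=\lambda_{x'}(0)$.}

By ($*$), $\lambda_u$ and $\lambda_y$ agree at the two points
$(i,\pm(a+\rho))$. By \eqref{eq:labels}, $\lambda_u$ therefore agrees with
$\lambda_w$ at the lower point and with $\lambda_{w'}$ at the upper point.
Apply (L2) along the vertical segments from these points to $(i,0)$, as Claim 2
permits. Together with \eqref{eq:labels}, this gives
\[
\lambda_x(i,0)=\lambda_w(i,0)=\lambda_u(i,0)=\lambda_{w'}(i,0)
=\lambda_{x'}(i,0).
\]
Finally, the $m$-neighborhood of the horizontal segment from $(i,0)$ to $0$
lies in $B_n$, where $x=x'$. Applying (L2) along this segment proves Claim 3
and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
The complexes $S_n$ are connected by Lemma \ref{lem:ML}. Fix a base point
$x_0\in X$ and $m\ge0$, and let $n\ge n_0$ with $n_0$ as in Lemma
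\ref{lem:radius}. Let $\widetilde S\to S_m$ be the pointed connected covering
associated with the subgroup $G_{m,n+1}$. The restriction map $S_{n+1}\to S_m$
has a pointed lift $\Lambda:S_{n+1}\to\widetilde S$. Put
\[
\lambda_x(v):=\Lambda([x,v]_{n+1}).
\]
Condition (L1) holds with $N=n+1$. Condition (L2) holds because two lifts of an
edge of $S_m$ with the same initial vertex have the same terminal vertex.

By Lemma \ref{lem:radius}, $\lambda_x(v)$ depends only on $[x,v]_n$. So
$\lambda$ is a function on the vertices of $S_n$. Every edge of $S_n$ is traced
in some configuration, and hence its restriction to $S_m$ lifts to an edge
joining the labels of its endpoints. It follows that every edge loop of $S_n$
based at $[x_0,0]_n$ restricts to a loop whose lift from the base point of
$\widetilde S$ is closed. In other words, $G_{m,n}\subset G_{m,n+1}$.

Thus $G_{m,n}=G_{m,n_0}$ for all $n\ge n_0$, and the tower is Mittag-Leffler at
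$x_0$. By Lemma \ref{lem:ML}, $X$ is projectively connected.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

\paragraph{Intermediate gaps.}
Is there an SFT which is block gluing with gap $O(\log n)$, or at least $o(n)$,
and is not projectively connected? By Proposition \ref{prop:sublinear}, such an
example needs an obstruction other than the one in \S\ref{sec:example}. The
proof of that proposition uses commutativity of the group of heights, so
non-abelian height functions are the natural place to look.

\paragraph{Dependence on the base point.}
Theorem \ref{thm:main} shows that, for a mixing SFT, the projective fundamental
groups at two base points need not be related by a projective path class. We do
not know whether they can be non-isomorphic as abstract groups.

\paragraph{Higher dimensions.}
The proof of Theorem \ref{thm:main} applies to $\Z^d$ for every $d\ge2$. One
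extends the configurations of $Y$ constantly along the new axes, uses grids
$\Z^d\to\Z^d$, and keeps only the first two coordinates of the height. The proof
of Theorem \ref{thm:log} uses that a strip of bounded height is
one-dimensional. We do not know which unbounded gaps force projective
connectedness when $d\ge3$.

\end{document}
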